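\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\olt}{\overline{\theta}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
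\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Real loci and connectivity for group valued moment maps]
{Real loci and higher connectivity for Lie group valued moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen both assertions of the convexity theorem for quasi-Hamiltonian
$G$-spaces. Convexity is extended to every component of the real locus, for an
arbitrary involution of $G$, together with a connectedness theorem for the
fibers. This proves a conjecture of Schaffhauser. Connectedness of the reduced
spaces is improved to the statement that their inclusions into the orbit space
are 2-connected, which is optimal. As an application we determine the products
of double cosets of symmetric subgroups, and hence the triangle inequalities of
all simply connected compact symmetric spaces.
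\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the convexity theorem for moment maps with values
in a compact, connected, simply connected Lie group $G$. Let $M$ be a compact
connected quasi-Hamiltonian (q-Hamiltonian) $G$-space with moment map
$\mu:M\to G$. The theorem of Alekseev, Malkin and Meinrenken
\cite[Theorem 7.2]{AMM}, which rests on work of Meinrenken and Woodward
\cite{MW}, makes two assertions: the conjugacy classes in $\mu(M)$ form a convex
polytope in the Weyl alcove, and the fibers of $\mu$ are connected. Meinrenken
\cite{Me} extended it to moment maps that are equivariant for twisted
conjugation. We strengthen both assertions, in the twisted as well as in the
untwisted case.

Our first result concerns real loci. Suppose that $\sigma$ is an involution of
$G$, and that $\beta$ is a compatible involution of $M$ reversing the 2-form.
Then $\mu$ maps each component $L$ of the fixed point set $M^\beta$ into a
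component $P$ of the set $\{f\in G,\ \sigma(f)=f^{-1}\}$. We show in Theorem
\ref{th:real} that
\[ \mu(L)=\mu(M)\cap P, \]
that the conjugacy classes meeting this set form a convex polytope, and that all
fibers of $\mu$ on $G\cdot L$ are connected. The statement of the original
theorem corresponds to the diagonal in $M\times M^-$.

For ordinary moment maps the displayed formula is due to Duistermaat \cite{Du}
for tori and to O'Shea and Sjamaar \cite{OS} in general. Schaffhauser \cite{Sch}
proved it for group valued moment maps under two assumptions: that $\sigma$ acts
by inversion on some maximal torus, and that $P$ contains the identity. He
conjectured \cite[\S 3.1]{Sch} that the first assumption can be dropped. We
remove both.

Our second result needs no involution. It says that for every $f\in\mu(M)$ the
reduced space $M_f$, singular or not, satisfies
\[ \pi_1(M/G,M_f)=\pi_2(M/G,M_f)=0 \]
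(Theorem \ref{th:conn}). In particular all reduced spaces have the same
fundamental group. The group $\pi_3(M/G,M_f)$ need not vanish. For ordinary
moment maps the statement about fundamental groups is due to H.~Li \cite{Li}. We
have not found the statement about $\pi_2$, or the connectedness theorem for
$G\cdot L$, in the literature even in that setting.

As an application we compute the products $K_0a_1K_1\cdots a_nK_n$, where the
$K_j$ are arbitrary symmetric subgroups of $G$. If all $K_j$ are equal to $K$,
this is the problem of finding the possible side lengths of polygons in $G/K$.
It was solved for the Lagrangian Grassmannian by Falbel and Wentworth \cite{FW},
and symmetric spaces of maximal rank are covered by \cite{Sch}. For complex
Grassmannians it asks for the angles between three subspaces. Neretin \cite{Ne}
found necessary conditions, and Klyachko \cite[\S 5.2]{Kl} lists the problem as
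unresolved. We show that the answer is always given by the inequalities for
products of conjugacy classes in $G$. This equality was recently suggested by
Pawlowski \cite{Pa}.

The proofs take the known convexity theorem as an input. Following the idea of
Kirwan \cite{Ki}, they use the squared distance to a point of the alcove. This
function is not smooth, and on a real locus it may have critical points of index
one. The main point is that its local sublevel sets are nevertheless connected
\emph{modulo $G$}, even where several branches of $L$ meet in $M/G$.

Section \ref{sec:def} sets up q-Hamiltonian spaces with involution. Section
\ref{sec:local} contains the local analysis, and Section \ref{sec:main} the two
main theorems. Double cosets are treated in Section \ref{sec:cosets}. In Section
\ref{sec:other} we extend the results to all compact connected groups and to
ordinary moment maps. A topological lemma is proved in the Appendix.

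\section{q-Hamiltonian spaces with involution}\label{sec:def}
In this section we collect the known facts on which the paper depends, and
describe the target of the moment map on a real locus.

\subsection{Alcoves and cross-sections}
Until Section \ref{sec:other}, $G$ is compact, connected and simply connected.
To allow for twisted conjugation we fix a Lie group $\widehat G$ with identity
component $G$, an $\Ad(\widehat G)$-invariant inner product $(\cdot,\cdot)$ on
$\g$, and a component $\cG$ of $\widehat G$. The group $G$ acts on $\cG$ by
conjugation, and the untwisted case is $\cG=G$. We write $\theta,\olt$ for the
left and right invariant Maurer-Cartan forms and $v_\zeta$ for the generating
vector field of $\zeta\in\g$.

\begin{definition}[\cite{AMM,BY,Me}]
A q-Hamiltonian $G$-space is a $G$-manifold $M$ with an invariant 2-form $\om$
and an equivariant map $\mu:M\to\cG$ satisfying
\begin{itemize}
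\item[(B1)] $d\om=-\frac1{12}\mu^*(\theta,[\theta,\theta])$,
\item[(B2)] $\iota(v_\zeta)\om=\frac12\mu^*(\theta+\olt,\zeta)$ for all $\zeta\in\g$,
\item[(B3)] $\ker\om_x=\{v_\zeta(x),\ \Ad_{\mu(x)}\zeta=-\zeta\}$ for all $x\in M$.
\end{itemize}
\end{definition}

If $Z$ is a compact connected Lie group with closed Weyl chamber $\fc$, we denote
by $q_Z:\z\to\fc$ the quotient map for the adjoint action. Recall that the
distance between the orbits of $\zeta$ and $\lambda$ is
$|q_Z(\zeta)-q_Z(\lambda)|$.

\begin{prop}[Alcoves and cross-sections]\label{pr:slice}
There is a convex polytope $\Alc$ in a Euclidean space and a continuous surjection
$q:\cG\to\Alc$ whose fibers are the $G$-conjugacy classes. Let $f\in\cG$ and
$\eta=q(f)$, let $Z=Z_f\subset G$ be the centralizer of $f$, and let $B\subset\z$
be a sufficiently small open ball around $0$.
\begin{enumerate}
\item The group $Z$ is connected, and $f\exp(B)$ is a slice at $f$.
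\item Any Weyl chamber $\fc$ of $Z$ can be identified, by a linear isometry, with
the cone spanned by $\Alc-\eta$, in such a way that
\begin{equation}\label{eq:q}
q(f\exp\zeta)=\eta+q_Z(\zeta),\qquad \zeta\in B.
\end{equation}
\item If $M$ is a q-Hamiltonian $G$-space, then $Y=\mu^{-1}(f\exp B)$ is a
$Z$-invariant submanifold and $G\times_ZY\to M$ is an open embedding. Moreover $Y$
is a Hamiltonian $Z$-space, with moment map $\Phi=\log(f^{-1}\mu)$ and symplectic
form $\om|_Y-\Phi^*\varpi$. Here $\varpi$ is the 2-form on $\z$ given by
\[ \varpi_\zeta=\frac12\Big(\frac{\ad_\zeta-\sinh\ad_\zeta}{\ad_\zeta^2}\,d\zeta,\,d\zeta\Big).\]
\end{enumerate}
\end{prop}

See \cite[\S 3.3, \S 7]{AMM} and \cite[\S 2, \S 4]{Me}; connectedness of $Z$ is
Steinberg's theorem \cite{St}. For $S\subset M$ we put $\Delta(S)=q(\mu(S))$. The
reduced space $M_f=\mu^{-1}(f)/Z_f$ is regarded as a subspace of $M/G$, namely the
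fiber of $q\circ\mu$ over $q(f)$.

\begin{theorem}[Convexity theorem \cite{AMM,MW,Me}]\label{th:known}
If $M$ is a compact connected q-Hamiltonian $G$-space, then $\Delta(M)$ is a
convex polytope and the fibers of $\mu$ are connected.
\end{theorem}

\subsection{Real structures}\label{sub:real}
Let $\sigma$ be an automorphism of $G$ with $\sigma^2=1$, preserving the inner
product, and let $K$ be the identity component of $G^\sigma$. Let $\tau$ be an
involution of $\cG$ such that
\[ \tau(afb)=\sigma(b)^{-1}\,\tau(f)\,\sigma(a)^{-1},\qquad a,b\in G,\ f\in\cG. \]
The basic example is $\cG=G$ and $\tau(f)=\sigma(f)^{-1}$.

\begin{definition}
A real structure on a q-Hamiltonian $G$-space $M$ is a smooth involution $\beta$
of $M$ satisfying
\begin{itemize}
\item[(R1)] $\beta(g\cdot x)=\sigma(g)\cdot\beta(x)$ for all $g\in G$, $x\in M$,
\item[(R2)] $\mu\circ\beta=\tau\circ\mu$,
\item[(R3)] $\beta^*\om=-\om$.
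\end{itemize}
\end{definition}

The group $K$ preserves the components of $M^\beta$ and of $\cG^\tau$, and
$\mu(M^\beta)\subset\cG^\tau$.

\begin{example}\label{ex:diag}
Let $M^-$ denote $M$ with 2-form $-\om$ and moment map $\mu^{-1}$. Exchanging the
factors is a real structure on the $G\times G$-space $M\times M^-$, for the
involution of $G\times G$ that exchanges the factors. The real locus is the
diagonal.
\end{example}

Suppose $f\in\cG^\tau$. Then $\sigma$ preserves $Z=Z_f$, and
\begin{equation}\label{eq:tau}
\tau(f\exp\zeta)=f\exp(-\sigma\zeta),\qquad\zeta\in\z.
\end{equation}
Hence a real structure preserves the cross-section $Y$, and
$\Phi\circ\beta=-\sigma\Phi$. Since $\varpi$ is $\sigma$-invariant and changes sign
under $\zeta\mapsto-\zeta$, the restriction of $\beta$ to $Y$ is anti-symplectic.

Let $K_Z\subset K$ be the identity component of $Z^\sigma$, let $\p\subset\z$ be the
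$(-1)$-eigenspace of $\sigma$, and let $\fa\subset\p$ be a maximal abelian subspace.
We use two standard facts about compact symmetric pairs (see \cite{He} and
\cite[Appendix B]{OS}).
\begin{itemize}
\item[(S1)] $Z=K_Z\exp(\fa)K_Z$.
\item[(S2)] There is a Weyl chamber $\fc$ of $Z$, in a Cartan subalgebra containing
$\fa$, such that $\fc\cap\fa$ has non-empty interior in $\fa$ and $q_Z$ induces a
homeomorphism $\p/K_Z\to\fc\cap\fa$.
\end{itemize}
We always use such a chamber in \eqref{eq:q}. The next lemma is a form of the
classical description of double cosets of symmetric subgroups.

\begin{lemma}\label{lem:P}
Let $P$ be a component of $\cG^\tau$. Then $\Alc_P:=q(P)$ is the intersection of
$\Alc$ with an affine subspace, and $q$ induces a homeomorphism $P/K\to\Alc_P$. For
every $f\in P$ the affine subspace may be taken to be $q(f)+\fa$.
\end{lemma}

\begin{proof}
Let $f\in P$ and $\eta=q(f)$. The map
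$(\zeta',\zeta)\mapsto\exp(\zeta')f\exp(\zeta)\exp(-\zeta')$ is a chart for $\cG$
near $\{0\}\times B\subset\z^\perp\times\z$, in which $\tau$ acts as
$(\sigma,-\sigma)$. Hence $P_B=K\cdot f\exp(\p\cap B)$ is open in $P$. By
\eqref{eq:q} and (S2), $q$ induces a homeomorphism from $P_B/K$ onto an open
neighborhood of $\eta$ in $\Alc\cap(\eta+\fa)$. Every non-empty open subset of this
convex set has affine hull $\eta+\fa$. It follows that $\eta+\fa$ is a locally
constant function of $f$, and so equals a fixed affine subspace $\fb$. Thus
$P/K\to\Alc\cap\fb$ is a proper local homeomorphism, that is, a covering. Its base
is convex and its total space is connected, so it is a homeomorphism.
\end{proof}

\section{The distance to an adjoint orbit}\label{sec:local}
This section is about ordinary Hamiltonian spaces. It will be applied to
cross-sections.

Let $Z$ be a compact connected Lie group with an invariant inner product on $\z$,
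and let $Y$ be a Hamiltonian $Z$-space with moment map $\Phi:Y\to\z$. Put
$Y_0=\Phi^{-1}(0)$. Fix $\lambda\in\z\setminus\{0\}$, with centralizer $Z_\lambda$,
and define
\begin{gather*}
\varphi=(\Phi,\lambda),\qquad h=|\Phi-\lambda|^2-|\lambda|^2=|\Phi|^2-2\varphi,\\
F(y)=\min_{z\in Z}h(z\cdot y)=|q_Z(\Phi(y))-q_Z(\lambda)|^2-|\lambda|^2.
\end{gather*}
The functions $\varphi$ and $h$ are smooth and $Z_\lambda$-invariant, while $F$ is
continuous and $Z$-invariant. All three vanish on $Y_0$. For $U\subset Y$ we write
$U^-=U\cap\{F<0\}$.

In statements involving $\beta$ we assume in addition that $\sigma$ is an
isometric involution of $Z$, that $\beta$ is an anti-symplectic involution of $Y$
with $\beta(z\cdot y)=\sigma(z)\cdot\beta(y)$ and $\Phi\circ\beta=-\sigma\Phi$, and
that $\lambda\in\fa$. Then $\varphi$ and $h$ are $\beta$-invariant.

\subsection{Normal forms}
Let $Y_{\max}$ be the set of points of $Y_0$ at which $\varphi$ has a local maximum
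as a function on $Y$.

\begin{lemma}\label{lem:max}
The set $Y_{\max}$ is open and closed in $Y_0$, and $F\ge0$ on a neighborhood of it.
\end{lemma}

\begin{proof}
Since $\varphi$ is a Morse-Bott function, its local maxima form a closed set. Since
$\varphi$ is constant on $Y_0$, the set $Y_{\max}$ is open in $Y_0$. As $Z$ is
connected, $Y_{\max}$ is therefore $Z$-invariant. We have $\varphi\le0$, hence
$h\ge0$, near each orbit in $Y_{\max}$. Any neighborhood of an orbit contains an
invariant one, and there $F\ge0$.
\end{proof}

\emph{For the rest of this section we assume that $Y_{\max}$ is empty.}

\begin{lemma}\label{lem:box}
Let $y\in Y_0$ and $\Gamma=Z_y\cap Z_\lambda$.
\begin{enumerate}
\item There are arbitrarily small open neighborhoods $Q$ of $y$ such that
$Q\cap\{h<0\}$ is non-empty and connected, and either is simply connected or
deformation retracts onto a circle contained in a $Z$-orbit.
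\item Every component of $\Gamma$ contains an element that fixes each point of some
sequence $p_i\to y$ with $h(p_i)<0$.
\end{enumerate}
Suppose in addition that $y\in Y^\beta$.
\begin{enumerate}
\setcounter{enumi}{2}
\item There are arbitrarily small open neighborhoods $Q$ of $y$ in $Y^\beta$ such
that $Q\cap\{h<0\}$ is non-empty, and either is connected or has two components
meeting a common $Z$-orbit.
\item If $a\in\exp(\fa)$ and $a\cdot y\in Y^\beta$, there are sequences $p_i\to y$
and $p_i'\to a\cdot y$ in $Y^\beta\cap\{h<0\}$ with $p'_i\in Z\cdot p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In proving 1.\ and 2.\ all references to $\beta$ are to be ignored. The group
generated by $\Gamma$ and $\beta$ is compact, fixes $y$, and preserves the
symplectic form $\om$ up to sign. By the equivariant Darboux theorem, whose proof by
Moser's method applies to such groups (cf.\ \cite[Appendix A]{OS}), we may identify a
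neighborhood of $y$ equivariantly and symplectically with a neighborhood of $0$ in
$T=T_yY$. Choose a compatible complex structure $J$ on $T$ that commutes with
$\Gamma$ and anti-commutes with $\beta$. Then $\Gamma$ and $\beta$ preserve the metric
$\om(\cdot,J\cdot)$.

In 4.\ the element $a$ lies in $Z_\lambda$, and
$\beta(a\cdot p)=a^{-1}\cdot\beta(p)$. Hence
\begin{equation}\label{eq:a2}
a\cdot p\in Y^\beta\iff\beta(p)=a^2\cdot p.
\end{equation}
Taking $p=y$ shows that $a^2\in\Gamma$.

Suppose first that $d_y\varphi\neq0$. Then $d_yh=-2d_y\varphi\ne0$, and the gradient
$v\in T$ of $h$ is fixed by $\Gamma$ and $\beta$. Thus $h$ is a submersion at $y$,
both on $Y$ and on $Y^\beta$, which gives 1.\ and 3. For 2.\ and 4.\ take $p_i=-v/i$
with $i$ large, and $p_i'=a\cdot p_i$.

Suppose now that $d_y\varphi=0$. Then $\exp(\R\lambda)\subset\Gamma$, and $\varphi$
is a quadratic form in our chart. It is represented by the symmetric operator
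$S=\pm\frac12J\Lambda$, where $\Lambda$ is the action of $\lambda$ on $T$. The
operator $S$ commutes with $J$, $\Gamma$ and $\beta$. Let $N$ be the sum of its
eigenspaces for positive eigenvalues. Since $y\notin Y_{\max}$ we have $N\neq0$. On
each eigenspace in $N$, the group $\exp(\R\lambda)$ acts as the full group of complex
scalars of modulus one.

We claim that $J$ can be chosen so that the Hessian of $h$ is negative definite on
$N$. As $\Phi(y)=0$, the subspace $E=T_y(Z\cdot y)$ is isotropic. Let $A$ act as
$\epsilon$ on $E$, as $\epsilon^{-1}$ on $JE$, and as the identity on
$(E\oplus JE)^\perp$. This map is symplectic and commutes with $\Gamma$ and $\beta$.
Replacing $J$ by $A^{-1}JA$ replaces $S$ by $A^{-1}SA$, so the eigenvalues of $S$ do
not change. On the other hand it multiplies the lengths of the vectors in $E$ by
$\epsilon$. Since $(d_y\Phi(v),\zeta)=\om(v_\zeta(y),v)$, we obtain
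$|d_y\Phi(v)|\le C\epsilon|v|$ in the new metric, with $C$ independent of $\epsilon$.
The quadratic part of $h$ is $|d_y\Phi(v)|^2-2\varphi(v)$, and the claim follows for
small $\epsilon$.

Write points of $T$ as $(n,w)\in N\oplus N^\perp$. Since $\varphi\le0$ on $N^\perp$, we
have $h(0,w)\ge0$. Choose $r>0$ so small that $h$ is strictly concave in $n$ for
$|n|,|w|\le r$. Then $h(n,0)<0$ for $0<|n|\le r$. Choose $0<\delta\le r$ such that
$h(n,w)<0$ for $r/2\le|n|\le r$ and $|w|\le\delta$, and put
$Q=\{|n|<r,\ |w|<\delta\}$. If $(n,w)\in Q$ and $h(n,w)<0$, then $n\neq0$, and by
concavity $h(tn,w)<0$ for $1\le t\le r/|n|$. Moving $n$ outward into the shell
$r/2\le|n|<r$ and then contracting, we see that $Q\cap\{h<0\}$ deformation retracts
onto the sphere of radius $r/2$ in $N$. The retraction commutes with $\beta$, and
$\dim_\R N^\beta=\dim_\C N$. If $\dim_\C N\ge2$, the sphere in $N$ is simply connected
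and the sphere in $N^\beta$ is connected. If $\dim_\C N=1$, the sphere in $N$ is an
orbit of $\exp(\R\lambda)$. This proves 1.\ and 3.

Let $N_1\subset N$ be an eigenspace of $S$. Any $u\in\Gamma$ acts unitarily on $N_1$
and has an eigenvector $n$. For suitable $t$ the element $u\exp(t\lambda)$ fixes $n$.
This gives 2., with $p_i=n/i$.

For 4.\ consider $u=a^2$. Since $\beta$ is anti-linear and $\beta u\beta=u^{-1}$, each
eigenspace of $u$ in $N_1$ is $\beta$-stable. Hence there is $n\ne0$ in $N_1$ with
$\beta n=n$ and $un=cn$, where $|c|=1$. Choose $b\in\C$ with $b^2c=1$. Then
$\beta(bn)=\bar bn=u(bn)$. By \eqref{eq:a2}, the points $p_i=n/i$ and
$p_i'=a\cdot(bn/i)$ lie in $Y^\beta$. They belong to the same $Z_\lambda$-orbit,
because the scalar $b$ is realized by an element of $\exp(\R\lambda)$. In particular
$h(p_i')=h(p_i)<0$ for large $i$.
\end{proof}

\subsection{Local sublevel sets in the orbit space}
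We now pass from $h$ to $F$, first on the real locus and then on $Y$ itself.

\begin{prop}\label{pr:real}
Let $R$ be an open and closed subset of $Y^\beta$, let $x\in R\cap Y_0$, and let $U$
be a $Z$-invariant open neighborhood of $x$. Let $\ell$ be a locally constant function
on $R\cap U^-$ that takes equal values at points of the same $Z$-orbit. Then $x$ lies
in the closure of $R\cap U^-$, and there is a $Z$-invariant open neighborhood
$V\subset U$ of $x$ such that $\ell$ is constant on $R\cap V^-$.
\end{prop}

\begin{proof}
Let $O_R=R\cap Z\cdot x$. By Lemma \ref{lem:box}(3), each $y\in O_R$ is a limit of
points of $R\cap\{h<0\}$, and has an open neighborhood $Q_y$ in $R\cap U$ such that
$\ell$ is constant on $Q_y\cap\{h<0\}$. Call this constant $\ell(y)$. It is a locally
constant function of $y\in O_R$, and is therefore constant on $K_Z$-orbits. By (S1),
any two points of $O_R$ can be moved by $K_Z$ to points of the form $y$ and $a\cdot y$
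with $a\in\exp(\fa)$. Lemma \ref{lem:box}(4) gives $\ell(y)=\ell(a\cdot y)$. Thus
$\ell$ has a single value $\ell_0$ on $O_R$.

The set $R\setminus\bigcup_yQ_y$ is closed in $Y$ and does not meet $Z\cdot x$. Let
$V$ be the complement in $U$ of its $Z$-saturation. Then $\ell=\ell_0$ on
$R\cap V\cap\{h<0\}$. Let $p\in R\cap V^-$. Both $\Phi(p)$ and $\lambda$ lie in $\p$,
and by (S2) both can be moved into $\fc$ by elements of $K_Z$. Hence there is
$k\in K_Z$ with $h(k\cdot p)=F(p)<0$. Since $k\cdot p\in R\cap V$, we conclude that
$\ell(p)=\ell(k\cdot p)=\ell_0$.
\end{proof}

\begin{prop}\label{pr:complex}
Let $x\in Y_0$ and let $U$ be a $Z$-invariant open neighborhood of $x$. There is a
$Z$-invariant open neighborhood $V\subset U$ of $x$ such that $V^-/Z$ is non-empty and
lies in one path component of $U^-/Z$, and every loop in $V^-/Z$ is contractible in
$U^-/Z$.
\end{prop}

\begin{proof}
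Let $O=Z\cdot x$. By Lemma \ref{lem:box}(1), each point of $O$ is adjacent to exactly
one component of $U\cap\{h<0\}$, and this component depends on the point in a locally
constant way. Since $O$ is connected, there is an invariant open neighborhood
$V_1\subset U$ of $O$ such that $W=V_1\cap\{h<0\}$ lies in one component. The image of
$W$ in $Y/Z$ is $V_1^-/Z$, which therefore lies in one component $C$ of $U^-/Z$. The
space $Y/Z$ is locally contractible by the slice theorem, so $C$ has a universal
covering $\widetilde C$. Let $\cE$ be its pull-back to $W$.

By Lemma \ref{lem:box}(1), $\cE$ is trivial over the connected sets $Q\cap\{h<0\}$.
Hence the germs at points of $O$ of sections of $\cE$ form a covering $\cE'$ of $O$. We
claim that $\cE'$ has no monodromy.

A loop in $O$ has the form $t\mapsto z_t\cdot y$, with $z_0=e$ and $z_1\in Z_y$. Since
$Z_\lambda$ contains a maximal torus, $z_1$ is conjugate to an element of $Z_\lambda$.
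Translating the loop by an element of $Z$ does not change its free homotopy class, so
we may assume $z_1\in Z_y\cap Z_\lambda=\Gamma$. Since $Z/Z_\lambda$ is simply
connected, we can deform the path $z_t$ into $Z_\lambda$, keeping its end points fixed.
Prolonging it inside $\Gamma$, we may assume by Lemma \ref{lem:box}(2) that $z_1$ fixes
points $p_i\to y$ with $h(p_i)<0$. For large $i$ the curves $t\mapsto z_t\cdot p_i$ are
loops in $W$, and they converge uniformly to the given loop. Each of them projects to a
single point of $C$, so $\cE$ has no monodromy along it. This proves the claim.

Thus $\cE'$ has a section. Since $O$ is compact, it is represented by a section of
$\cE$ over $V\cap\{h<0\}$, for some invariant open neighborhood $V\subset V_1$ of $O$.
The projection $V\cap\{h<0\}\to V^-/Z$ is open and surjective. Its fiber through $p$ is
the image of $\{z\in Z,\ h(z\cdot p)<0\}$. This is the pre-image of
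\[ \{\nu\in\Ad(Z)\lambda,\ \ 2(\Phi(p),\nu)>|\Phi(p)|^2\} \]
under the fibration $z\mapsto\Ad_{z^{-1}}\lambda$, whose fibers are connected. The
displayed set is a superlevel set of a component of the moment map of a coadjoint
orbit, and so is connected \cite{At}. Hence the projection has connected fibers, and
the section descends to a continuous lift $V^-/Z\to\widetilde C$ of the inclusion. The
proposition follows.
\end{proof}

\section{Convexity and connectedness}\label{sec:main}
We can now prove the main theorems. The passage from local to global statements uses
the following condition. Let $X$ be a metric space and $H:X\to[0,\infty)$ a proper
continuous function, and write $X_c=\{H<c\}$. For $k=1,2$ and a point $x$ with
$H(x)=c>0$ consider the property
\begin{itemize}
\item[(C$_k$)] Every neighborhood $U$ of $x$ contains a neighborhood $V$ such that
$V\cap X_c$ is non-empty, and for $0\le i<k$ every map $S^i\to V\cap X_c$ extends to a
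map $D^{i+1}\to U\cap X_c$.
\end{itemize}

\begin{lemma}\label{lem:push}
Let $c>0$, and suppose that {\rm(C$_k$)} holds at all points of $H^{-1}(c)$. For every
$\delta>0$ there is $\epsilon>0$ with the following property. Every map
$u:D^k\to X_{c+\epsilon}$ with $H\circ u=0$ on $\partial D^k$ is $\delta$-close to a map
$u':D^k\to X_c$ that agrees with $u$ on $\partial D^k$.
\end{lemma}

This is proved in the Appendix.

Let $M$ be a compact connected q-Hamiltonian $G$-space. Fix $\xi\in\Delta(M)$ and let
\[ H=|q\circ\mu-\xi|^2, \]
viewed as a function on $M$ or on $M/G$. Suppose $H(x)=c>0$. Put $f=\mu(x)$ and
$\eta=q(f)$, and let $Y$ be the cross-section at $f$. Then $Y/Z$ is an open neighborhood
of the image of $x$ in $M/G$. The vector $\lambda=\xi-\eta$ is non-zero and lies in the
cone spanned by $\Alc-\eta$, which we have identified with $\fc\subset\z$. By
\eqref{eq:q}, in the notation of Section \ref{sec:local},
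\begin{equation}\label{eq:HF}
H|_Y=c+F.
\end{equation}

\begin{lemma}\label{lem:empty}
In this situation $Y_{\max}$ is empty.
\end{lemma}

\begin{proof}
The set $Y_0=\mu^{-1}(f)$ is connected by Theorem \ref{th:known}. If $Y_{\max}$ were
non-empty, Lemma \ref{lem:max} would give $H\ge c$ on a neighborhood of
$G\cdot Y_0=(q\circ\mu)^{-1}(\eta)$. Since $q\circ\mu$ is proper, $\eta$ would be a local
minimum of the distance to $\xi$ on $\Delta(M)$. This is impossible, because $\Delta(M)$
contains the segment from $\eta$ to $\xi$.
\end{proof}

\begin{theorem}[Real convexity theorem]\label{th:real}
Let $M$ be a compact connected q-Hamiltonian $G$-space with a real structure $\beta$.
Let $L$ be any component of $M^\beta$, and $P$ the component of $\cG^\tau$ containing
$\mu(L)$.
\begin{enumerate}
\item We have $\mu(L)=\mu(M)\cap P$. The map $q$ identifies $\mu(L)/K$ with the convex
polytope
\[ \Delta(L)=\Delta(M)\cap\Alc_P. \]
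\item For every $f\in\mu(L)$ the image of $L\cap\mu^{-1}(f)$ in $M_f$ is connected. All
fibers of the restriction of $\mu$ to $G\cdot L$ are connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi\in\Delta(M)\cap\Alc_P$, and let $X$ be the image of $L$ in $M/G$. It is closed
and path connected. We first show that (C$_1$) holds at every point of $X$ where $H>0$.

Represent the point by $x\in L$, and let $\eta,Y,\lambda$ be as above. By Lemma
\ref{lem:P} we have $\lambda\in\fa$. The set $R=L\cap Y$ is open and closed in
$Y^\beta$. If a point $p\in L$ is $G$-conjugate to a point of $Y$, then
\[ q(\mu(p))\in\Alc_P\cap(\eta+\fc\cap B)=q\big(\mu(x)\exp(\p\cap B)\big). \]
By Lemma \ref{lem:P}, $p$ is then $K$-conjugate to a point of $R$. Thus $X\cap(Y/Z)$ is
the image of $R$. Given an invariant open neighborhood $U$ of $x$ in $Y$, let $\ell$
assign to a point of $R\cap U^-$ the path component of its image in $X\cap(U^-/Z)$. This
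function is locally constant, since $R$ is a manifold. By Lemma \ref{lem:empty} we can
apply Proposition \ref{pr:real}, and in view of \eqref{eq:HF} its conclusion is (C$_1$).

In particular, $H|_X$ cannot have a positive minimum. Hence $\xi\in\Delta(L)$, which
proves $\Delta(L)=\Delta(M)\cap\Alc_P$. Since $\mu(L)$ is $K$-invariant, Lemma
\ref{lem:P} and Theorem \ref{th:known} give the rest of 1.

Let $A=X\cap H^{-1}(0)$. Given two points of $A$, let $c$ be the infimum of
$\max H\circ u$ over all paths $u$ in $X$ joining them. If $c>0$, Lemma \ref{lem:push}
gives such a path in $X_c$, a contradiction. So any two points of $A$ can be joined in
$X_\epsilon$, for every $\epsilon>0$. If $A$ were a disjoint union of two non-empty closed
sets, disjoint open neighborhoods of these sets would cover $X_\epsilon$ for small
$\epsilon$. Hence $A$ is connected.

Let $f\in P$ with $q(f)=\xi$. By Lemma \ref{lem:P}, $A$ is the image of
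$L\cap\mu^{-1}(f)$ in $M_f$. It is also the quotient of $(G\cdot L)\cap\mu^{-1}(f)$ by
the connected group $Z_f$. This proves 2.
\end{proof}

For $\cG=G$ and $e\in P$, part 1.\ is the conjecture of \cite{Sch}. For the real locus of
Example \ref{ex:diag}, the two parts become the two assertions of Theorem \ref{th:known}.
In part 2.\ one cannot replace $G\cdot L$ by $L$; see Example \ref{ex:sphere}.

\begin{theorem}[Connectivity theorem]\label{th:conn}
Let $M$ be a compact connected q-Hamiltonian $G$-space. For every $f\in\mu(M)$ the
inclusion $M_f\to M/G$ is $2$-connected. That is, it induces an isomorphism on $\pi_1$
and a surjection on $\pi_2$.
\end{theorem}

\begin{proof}
Take $\xi=q(f)$ and $X=M/G$, so that $M_f=H^{-1}(0)$. By Lemma \ref{lem:empty},
Proposition \ref{pr:complex} and \eqref{eq:HF}, property (C$_2$), and hence (C$_1$),
holds wherever $H>0$.

The spaces $X$ and $M_f$ are finite-dimensional, and each of their points has a conical
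neighborhood. For $X$ this is the slice theorem, and for $M_f$ it is the local normal
form \cite{SL} applied to a cross-section. Hence both are absolute neighborhood retracts.
We use two standard consequences \cite{Hu}. Sufficiently close maps into a given compact
subset of $X$ are homotopic in $X$, relative to the set where they agree. Furthermore,
some neighborhood of $M_f$ can be deformed into $M_f$ within $X$, keeping $M_f$ fixed.

Let $k\in\{1,2\}$ and $u_0:(D^k,\partial D^k)\to(X,M_f)$. Let $c$ be the infimum of
$\max H\circ u$ over all maps $u$ homotopic to $u_0$ relative to $\partial D^k$. Suppose
$c>0$. Choose $\delta$ such that $\delta$-close maps into $\{H\le c+1\}$ are homotopic in
the above sense. Lemma \ref{lem:push} then gives a map in the same homotopy class with
image in $X_c$, a contradiction. Thus $c=0$. The sets $X_\epsilon$ form a basis of
neighborhoods of $M_f$, so $u_0$ can be deformed into $M_f$. This shows
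$\pi_k(X,M_f)=0$.
\end{proof}

Paths in $M/G$ lift to $M$ and the orbits are connected, so $\pi_1(M)\to\pi_1(M/G)$ is
onto. We obtain:

\begin{corollary}
All non-empty reduced spaces of $M$ have isomorphic fundamental groups. If $M$ is simply
connected, they are all simply connected.
\end{corollary}

This applies in particular to the moduli spaces of flat $G$-connections on a surface with
prescribed boundary holonomies, which are reductions of products of conjugacy classes and
copies of $G^2$ \cite[\S 9]{AMM}.

\begin{example}
Theorem \ref{th:conn} is optimal. Let $G=\SU(2)$ and $M=G^2$, with moment map
$\mu(a,b)=aba^{-1}b^{-1}$. The traces of $a$, $b$ and $ab$ identify $M/G$ with a closed
3-ball and $M_e$ with its boundary \cite{Go}. Hence $\pi_3(M/G,M_e)=\Z$.
\end{example}

\section{Products of double cosets}\label{sec:cosets}
In this section we apply Theorem \ref{th:real} to fusion products of conjugacy classes.
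The real structure we use generalizes those of \cite{FW,Sch}.

\subsection{Reduction to conjugacy classes}
Let $\sigma_0,\ldots,\sigma_n$ be automorphisms of $G$ with $\sigma_j^2=1$. They need not
commute. The groups $K_j=G^{\sigma_j}$ are connected \cite{St}. Let $\widehat G$ be the
semi-direct product of $G$ with the discrete group generated by the $\sigma_j$, and write
$r_j\in\widehat G$ for the element defined by $\sigma_j$. As inner product we take the
negative of the Killing form. Define
\[ c_{ij}:G\to G\,r_ir_j,\qquad c_{ij}(a)=r_i\,a\,r_j\,a^{-1}. \]
The fixed points of the involution $f\mapsto r_if^{-1}r_i$ of $Gr_ir_j$ are the elements
$r_is$ with $s\in Gr_j$ and $s^2=e$. By Proposition \ref{pr:slice}(1), each $G$-conjugacy
class of solutions of $s^2=e$ is open in the set of all solutions. Hence $c_{ij}$ identifies
$G/K_j$, equivariantly for $K_i$, with a component $P_{ij}$ of the fixed point set. Lemma
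\ref{lem:P} now identifies $K_i\backslash G/K_j$ with the polytope $\Alc_{P_{ij}}$. In
particular,
\begin{equation}\label{eq:cosets}
K_iaK_j=K_ia'K_j\iff c_{ij}(a)\text{ and }c_{ij}(a')\text{ are $G$-conjugate}.
\end{equation}

\begin{theorem}[Products of double cosets]\label{th:cosets}
Let $a_1,\ldots,a_n\in G$, and let $\Co_j$ be the $G$-conjugacy class of
$c_{j-1,j}(a_j)$. Then for all $a\in G$,
\[ a\in K_0a_1K_1a_2\cdots K_{n-1}a_nK_n\iff c_{0n}(a)\in\Co_1\cdots\Co_n. \]
The double cosets contained in this product form a convex polytope in
$K_0\backslash G/K_n$.
\end{theorem}

\begin{proof}
For maps $u,v$ from a manifold to $\widehat G$ put
$\pair uv=\frac12(u^*\theta,v^*\olt)$. The formulas for the pull-backs of $\theta$ and
$\olt$ under multiplication and inversion give
\begin{equation}\label{eq:cocycle}
\pair uv+\pair{uv}w=\pair u{vw}+\pair vw,\qquad \pair{v^{-1}}{u^{-1}}=-\pair uv.
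\end{equation}
If $c$ is a map into a conjugacy class, let $\om(c)$ be the pull-back of the
q-Hamiltonian 2-form of that class. Writing locally $c=gfg^{-1}$ with $f$ constant, we have
\cite[\S 3.1]{AMM}
\[ \om(c)=\tfrac12\,g^*(\Ad_f\theta,\theta)=-\pair cg. \]
The first expression shows $\om(c^{-1})=-\om(c)$. Apply the first identity in
\eqref{eq:cocycle} to the triples $(ucu^{-1},u,g)$ and $(u,c,g)$, and use
$\pair u{cg}=\pair u{gf}=\pair ug$. The result is
\begin{equation}\label{eq:braid}
\om(ucu^{-1})=\om(c)+\pair uc-\pair{ucu^{-1}}u.
\end{equation}

Let $M=\Co_1\times\cdots\times\Co_n$ be the fusion product (\cite[\S 6]{AMM},
\cite[\S 3]{Me}), with coordinates $c_1,\ldots,c_n$. Put $s_0=r_0$ and
$s_j=r_0c_1\cdots c_j\in Gr_j$. The group $G$ acts by simultaneous conjugation of the
$c_j$, the moment map is $\mu=c_1\cdots c_n\in\cG=Gr_0r_n$, and the 2-form is
\begin{equation}\label{eq:fusion}
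\sum_{j=1}^n\big(\om(c_j)+\pair{s_{j-1}}{c_j}\big).
\end{equation}
Define an involution $\beta$ by $s_j\mapsto s_j^{-1}$, that is,
$c_j\mapsto s_{j-1}c_j^{-1}s_{j-1}^{-1}$. It maps $M$ to itself, since
$r_{j-1}\Co_j^{-1}r_{j-1}=\Co_j$. It sends each partial product $p=c_1\cdots c_j$ to
$r_0p^{-1}r_0$. Therefore (R1) and (R2) hold with $\sigma=\sigma_0$ and
$\tau(f)=r_0f^{-1}r_0$. With $u=s_{j-1}$ and $c=c_j$, the pull-back of the $j$th term of
\eqref{eq:fusion} is
\begin{align*}
\om(uc^{-1}u^{-1})+\pair{u^{-1}}{uc^{-1}u^{-1}}
&=-\om(ucu^{-1})-\pair{ucu^{-1}}u\\
&=-\om(c)-\pair uc,
\end{align*}
by \eqref{eq:cocycle} and \eqref{eq:braid}. This proves (R3).

The real locus is given by the equations $s_j^2=e$. Let $L$ be its open and closed subset
on which each $s_j$ is $G$-conjugate to $r_j$. Writing $s_j=g_jr_jg_j^{-1}$ with $g_0=e$, we
find
\[ c_j=g_{j-1}\,c_{j-1,j}(g_{j-1}^{-1}g_j)\,g_{j-1}^{-1},\qquad\mu=c_{0n}(g_n). \]
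By \eqref{eq:cosets}, the condition $c_j\in\Co_j$ is equivalent to
$g_{j-1}^{-1}g_j\in K_{j-1}a_jK_j$. Thus $L$ is a continuous image of the product of these
double cosets, so it is non-empty and connected. Moreover
$\mu(L)=c_{0n}(K_0a_1K_1\cdots a_nK_n)$. By Theorem \ref{th:real} this set equals
$(\Co_1\cdots\Co_n)\cap P_{0n}$, and its image in the alcove is a convex polytope.
\end{proof}

\subsection{Polygons in symmetric spaces}
If all $\sigma_j$ are equal to $\sigma$, then $c_{ij}(a)=\sigma(a)a^{-1}\in G$. The double
coset $Kg^{-1}g'K$, viewed as a point of the polytope $K\backslash G/K$, is the
vector-valued distance from $gK$ to $g'K$.

\begin{corollary}[Triangle inequalities]
There is a closed polygon in $G/K$ with successive side lengths $Ka_1K,\ldots,Ka_nK$ if and
only if there are conjugates $c_j$ of the elements $\sigma(a_j)a_j^{-1}$ with
$c_1\cdots c_n=e$.
\end{corollary}

This is the case $a=e$ of Theorem \ref{th:cosets}. The last condition is described by
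explicit linear inequalities coming from quantum Schubert calculus. They were found by
Agnihotri and Woodward \cite{AW} and Belkale \cite{Be} for $\SU(N)$, and by Teleman and
Woodward \cite{TW} in general. Their restrictions to $K\backslash G/K$ are therefore a
complete system of polygon inequalities for $G/K$.

\begin{example}
Let $G/K$ be the Grassmannian of $m$-planes in $\C^N$, where $2m\le N$. If two planes have
Jordan angles $\vartheta_1,\ldots,\vartheta_m\in[0,\pi/2]$, the product of the corresponding
orthogonal reflections has eigenvalues $e^{\pm2i\vartheta_k}$, together with $1$ repeated
$N-2m$ times. Hence three such lists of angles occur between three $m$-planes if and only if
there are matrices in $\SU(N)$ with the corresponding eigenvalues and with product $1$. This
answers the question in \cite[\S 5.2]{Kl}.
\end{example}

\begin{example}\label{ex:sphere}
Let $G/K=\SU(2)/\SO(2)=S^2$ and $n=2$. Then $L$ is the space of broken geodesics
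$x_0,x_1,x_2$ with given side lengths and fixed $x_0$, and $\mu$ records $x_2$. If the triangle
is non-degenerate, $L\cap\mu^{-1}(f)$ consists of two mirror images, and $K\cap Z_f=\{\pm e\}$
acts trivially. So the fibers of $\mu|_L$ can be disconnected, even modulo $K$. The two points
have the same image in $M_f$.
\end{example}

\section{Other groups and targets}\label{sec:other}
We finally drop the assumption that $G$ is simply connected. The formula
$\mu(L)=\mu(M)\cap P$ can then fail.

\begin{example}
Let $G=\R^2/\Z^2$ and $\sigma(a,b)=(-b,-a)$, so that $P$ is the diagonal circle. Let $M$ be the
sphere of area one, with height function $t\in[0,1]$. Let $(a,b)$ act as the rotation by
$2\pi(a-b)$, with moment map $\mu=(t,1-t)$. The reflection in the equator $L$ is a real
structure. We have $\mu(L)=\{(\frac12,\frac12)\}$, whereas $\mu(M)\cap P$ also contains $(0,0)$.
\end{example}

The remedy is to pass to a covering. Let $G$ be any compact connected Lie group, and $M$ a
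compact connected q-Hamiltonian $G$-space with $G$-valued moment map. Let $\widetilde G$ be the
universal covering group, and $\widetilde M$ a component of $M\times_G\widetilde G$. The group
$G$ acts on both, and the projection $\tilde\mu:\widetilde M\to\widetilde G$ is proper and
equivariant.

Suppose $\beta$ is a real structure on $M$ for $\tau(f)=\sigma(f)^{-1}$, and $L$ is a component
of $M^\beta$. Choose $(x_0,f_0)\in\widetilde M$ with $x_0\in L$, and lift $\sigma$ to
$\widetilde G$. The element $c=f_0\sigma(f_0)$ lies in the kernel of $\widetilde G\to G$, so it
is central and $\sigma(c)=c$. Therefore $\tilde\tau(f)=c\,\sigma(f)^{-1}$ is an involution of
$\widetilde G$ fixing $f_0$, and $(\beta,\tilde\tau)$ restricts to an involution of
$\widetilde M$. The component of its fixed point set through $(x_0,f_0)$ is a covering space of
$L$.

\begin{theorem}
Let $G$ be a compact connected Lie group. Theorems \ref{th:real} and \ref{th:conn} hold, with
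``convex polytope'' replaced by ``closed convex locally polyhedral set'', in the following cases:
\begin{enumerate}
\item for $\tilde\mu:\widetilde M\to\widetilde G$, with the involutions just described;
\item for a connected Hamiltonian $G$-space with proper moment map to $\g$, with $\tau=-\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{lem:P} and of the results in Section \ref{sec:main} use only Proposition
\ref{pr:slice}, Theorem \ref{th:known}, Equation \eqref{eq:tau}, the compatibility of $\tau$ with
the $G$-action, and properness of $q$ and $q\circ\mu$. Compactness of $M$ and of $\Alc$ is not
otherwise needed.

In case 1., $\widetilde G$ is the product of a compact simply connected group and a vector group
$\R^d$. Proposition \ref{pr:slice} holds with $\Alc$ the product of the alcove and $\R^d$; the
stabilizers in $G$ are connected, being the images of the centralizers in $\widetilde G$. In case
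2., $\Alc$ is a Weyl chamber, $f\exp\zeta$ is replaced by $f+\zeta$, and $Y$ is the usual
symplectic cross-section.

It remains to justify Theorem \ref{th:known} in these cases. By \cite[Theorems 2.2 and 5.1]{Kn},
every point of a Hamiltonian $Z$-space has an invariant open neighborhood on which $q_Z\circ\Phi$
has connected fibers and is an open map to a convex polyhedral cone with vertex the image of the
point. By \eqref{eq:q} the same is true for $q\circ\mu$. The local-global principle of \cite{HNP}
states that a proper map from a connected Hausdorff space to a vector space with these local
properties has connected fibers and a closed convex locally polyhedral image. The fibers of
$q\circ\mu$ are the spaces $G\times_{Z_f}\mu^{-1}(f)$ with $Z_f$ connected, so the fibers of $\mu$
are connected as well.
\end{proof}

In case 2.\ the description of $\mu(L)$ is the theorem of O'Shea and Sjamaar \cite{OS}, and the
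statement about $\pi_1$ is that of Li \cite{Li}.

\appendix
\section{Lowering maps of discs}
Here we prove Lemma \ref{lem:push}, by the standard induction over skeleta (cf.\ \cite{EW}). Let
$B(x,\rho)$ denote the open ball in $X$.

\begin{proof}
The level set $H^{-1}(c)$ is compact. By (C$_k$) and the Lebesgue covering lemma we can choose, in
descending order, numbers $\delta/3>\rho_k\ge\cdots\ge\rho_0>0$ with the following property. For
$x\in H^{-1}(c)$ and $0\le i<k$, every map $S^i\to B(x,5\rho_i)\cap X_c$ extends to a map
$D^{i+1}\to B(x,\rho_{i+1})\cap X_c$. Since $H$ is proper, there is $\epsilon>0$ such that every
point with $c\le H<c+\epsilon$ has distance less than $\rho_0$ from $H^{-1}(c)$.

Given $u$, triangulate $D^k$ so that the image of each simplex has diameter less than $\rho_0$.
Call a simplex bad if its image is not contained in $X_c$. The other simplices form a subcomplex
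containing $\partial D^k$, and on it we put $u'=u$. For each bad simplex $\Sigma$ choose
$x_\Sigma\in H^{-1}(c)$ with $u(\Sigma)\subset B(x_\Sigma,2\rho_0)$.

We define $u'$ on the bad simplices by induction on their dimension $i$, in such a way that
$u'(\Sigma)\subset B(x_\Sigma,\rho_i)\cap X_c$. For $i=0$ this is possible because $x_\Sigma$ lies
in the closure of $X_c$. Let $\Sigma$ be a bad simplex of dimension $i+1$. If $\Sigma'$ is a bad
face of $\Sigma$, the distance from $x_{\Sigma'}$ to $x_\Sigma$ is less than $4\rho_0$. Hence
$u'(\partial\Sigma)\subset B(x_\Sigma,5\rho_i)\cap X_c$, and $u'$ extends over $\Sigma$ as required.
The distance between $u$ and $u'$ is less than $\rho_k+2\rho_0<\delta$.
\end{proof}

\end{document}
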